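\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{\textbf{On Thermodynamic Stability of Rotating\\ Multi-Charge Black Holes in AdS$_4$ and AdS$_5$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the classical thermodynamic stability region of the rotating, electrically charged black holes of gauged STU supergravity with all charges independent: four charges and one angular momentum in AdS$_4$, three charges and two angular momenta in AdS$_5$. The $6\times6$ Hessian of the mass is a diagonal matrix plus two mutually orthogonal terms of rank one. At positive temperature only one of these terms can make it singular. This gives an explicit necessary and sufficient stability criterion and a formula for the number of unstable directions. Every stable black hole obeys the Hawking--Reall bound. Every black hole with nonpositive Gibbs energy and electric potentials not exceeding their supersymmetric value is stable. For Kerr-Newman-AdS, the Einstein--Maxwell stability region is cut by one further inequality, which does not involve the angular momentum.
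\end{abstract}

\tableofcontents

\section{Introduction}

A black hole in anti-de Sitter (AdS) space can be in equilibrium with its surroundings \cite{HP}, and holography identifies such equilibria with thermal phases of a conformal field theory. To survive small fluctuations, an equilibrium must have a positive definite Hessian of the mass with respect to the entropy, the charges and the angular momenta.

Avramov, Dimov, Radomirov, Rashkov and Vetsov \cite{Avramov} used Sylvester's criterion to map this condition for the Kerr-Newman-AdS (KNAdS) family, whose thermodynamics goes back to \cite{CCK}. Dolan \cite{Dolan} treated the neutral rotating solutions in higher dimensions. The black holes of AdS$_4\times S^7$ and AdS$_5\times S^5$ carry several independent charges, so they have more ways to fluctuate. Without rotation, the resulting instabilities are well studied \cite{CG,GM,Buchel}; see also \cite{Simovic} for the phase structure. With rotation, the analyses known to us concern special charge ratios or limits \cite{Murata,Berkooz,Grunau,Ezroura}.

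The general rotating solution of five-dimensional gauged STU supergravity was found by Wu \cite{Wu}. Its four-dimensional counterpart appeared recently in the work of Ma and L\"u \cite{MaLu} and of Wu and Wu \cite{WuWu}, and \cite{MaLu} names stability at unequal potentials as a problem to be studied. Each family has six parameters and an entropy that is given only implicitly.

We solve the stability problem for both families at once, with no restriction on the charge ratios and no expansion. The result is the theorem of Section \ref{secGlobal}. It has three consequences.
\begin{enumerate}
\item Thermodynamic stability implies the bound $|\Omega|\,l<1$ of Hawking and Reall \cite{HR} for every angular velocity, where $l$ is the AdS radius. A connection of this kind was observed for rapid rotation in \cite{Berkooz}.
\item A black hole with Gibbs energy $G\le0$ and all electric potentials $|\Phi_I|\le1$ is stable.
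\item In the variables $(s,j,q)$ of \cite{Avramov}, a KNAdS black hole that is stable there remains stable in supergravity if and only if $q^2<s(1+s)$.
\end{enumerate}
As in \cite{Avramov}, \emph{global stability}, or simply stability, means that the Hessian is positive definite, and \emph{local stability} refers to a heat capacity. The cosmological constant is fixed.

In Section \ref{secThermo} we put the two families into a common form. Section \ref{secHess} reduces the Hessian. Section \ref{secKN} treats the simplest case, KNAdS, and Section \ref{secGeneral} the general one. Appendix \ref{appA} contains the five-dimensional algebra, and Appendix \ref{appB} deals with special states, including the static ones.

\section{Thermodynamics of STU-AdS black holes}\label{secThermo}

\subsection{The black holes and their rescaled parameters}

We set $l$ and Newton's constant to one. The four-dimensional solution \cite{MaLu,WuWu} has parameters $\mu>0$, $|a|<1$ and $\delta_1,\dots,\delta_4$. Let $\Xi=1-a^2$, $\Pi_c=\prod\cosh\delta_I$, $\Pi_s=\prod\sinh\delta_I$, $H_I=\mu\cosh2\delta_I$ and $\bar r=r-\mu$. Then
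\begin{gather}
M=\frac{\sum H_I}{4\Xi},\quad J=\frac{\mu a(\Pi_c-\Pi_s)}{\Xi},\quad Q_I=\frac{\mu\sinh2\delta_I}{4\sqrt\Xi},\quad S=\frac{\pi\sqrt{F(r_+)}}{\Xi},\label{ML}\\
F=\prod_I(\bar r+H_I)+a^2\Big[2\bar r^2+\bar r\sum_IH_I+\sum_{I<J}H_IH_J-4\mu^2(\Pi_c-\Pi_s)^2\Big]+a^4,
\end{gather}
and $r_+$ is the largest root of $\Xi(\bar r^2+a^2-\mu^2)+F=0$. The five-dimensional data are listed in Appendix \ref{appA}. There we consider the nonextremal solutions that are continuously connected to Schwarzschild-AdS.

We use $\tau=2\pi T$ and the rescaled parameters
\begin{equation}
\begin{aligned}
\text{AdS}_4:&\quad E=2M,&s&=S/\pi,&(k_1,\dots,k_5)&=(4Q_1,\dots,4Q_4,2J),\\
\text{AdS}_5:&\quad E=4M/\pi,&s&=2S/\pi^2,&(k_1,\dots,k_5)&=\tfrac4\pi(Q_1,Q_2,Q_3,J_1,J_2).
\end{aligned}
\end{equation}
Each $k_i$ has a sign, $\sigma_i=+1$ for a charge and $\sigma_i=-1$ for a spin. It also has a weight, $n_i=2$ for the spin in AdS$_4$ and $n_i=1$ otherwise. Put $\nu=\sum n_i\sigma_i$ and $N=\sum n_i=4+\nu$. Thus $\nu=2$ in AdS$_4$, $\nu=1$ in AdS$_5$, and every spin has weight $\nu$. The first law reads
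\begin{equation}\label{first}
\nu\,dE=\nu\tau\,ds+\sum n_i\Phi_i\,dk_i ,
\end{equation}
where $\Phi_i$ is an electric potential $\Phi_I$ or an angular velocity $\Omega$.

\subsection{The fundamental relation}

We will write the horizon condition as a polynomial equation for $z=s^2$, in the spirit of the mass formula of \cite{CCK} and the area product formulas of \cite{CGP}. Define
\begin{equation}
\cQ(w)=\prod_{\sigma_i=+1}(w+k_i^2)^{n_i},\qquad \cJ(w)=\prod_{\sigma_i=-1}(w+k_i^2)^{n_i},\qquad P=\prod_ik_i^{n_i}.
\end{equation}
We look for $E>0$ and a polynomial $Y(w)=P+y_1w+y_2w^2-(\nu-1)w^3$ such that
\begin{itemize}
\item[(a)] $\cP\equiv\cQ+\cJ+2Y$ vanishes at $w=z$;
\item[(b)] $\cQ\cJ-Y^2$ has a double root $\zeta>z$ with $Y(\zeta)>0$;
\item[(c)] $E=y_2$ in AdS$_5$, and $4E^2=\sum n_ik_i^2+2y_2$ in AdS$_4$.
\end{itemize}
By (b) and (c),
\begin{equation}\label{factor}
\cQ\cJ-Y^2=X(w)^2\,w(w-z_1)(w-z_2),\qquad X(w)=X_0(\zeta-w),
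\end{equation}
with $X_0=1$ in AdS$_5$ and $X_0=2E$ in AdS$_4$. At $w=z$ the left side equals $-(\cQ-\cJ)^2/4$, so the roots are real and $z_1\le z\le z_2$. On the positive part of $[z_1,z_2]$ we have $Y^2\ge\cQ\cJ>0$, and $Y(z)<0$. Hence $Y<0$ there, and $\zeta>z_2$.

It follows that $Y\le\sqrt{\cQ\cJ}$ for $w>z$, with equality only at $\zeta$. After eliminating $y_1$ by (a), this says
\begin{equation}\label{min}
y_2=\min_{w>z}\left\{(\nu-1)(w+z)+\frac P{zw}+\frac1{w-z}\left[\frac{\cQ(z)+\cJ(z)}{2z}+\frac{\sqrt{\cQ(w)\cJ(w)}}{w}\right]\right\}.
\end{equation}
Conversely, the expression in braces is positive and diverges at both ends, so its minimum solves (a)--(c). By \eqref{factor} the minimum is unique and nondegenerate. Therefore (a)--(c) define a real-analytic function $E(s,k)$ for all $s>0$ and $k\in\mathbb R^5$. We call $(s,k)$ a \emph{state}.

Let us show that $E(s,k)$ is the mass of \eqref{ML}. Put $(\lambda,\tilde a,\tilde r)=(\mu,a,\bar r_+)/\sqrt\Xi$, and let $e_n$ be the elementary symmetric polynomials of the four numbers $h_I=\lambda\cosh2\delta_I$. Then $k_I^2=h_I^2-\lambda^2$, $j\equiv k_5=2\lambda\tilde a(\Pi_c-\Pi_s)$ and $4E^2=e_1^2(1+\tilde a^2)$. With
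\begin{equation}
\varepsilon(w)=(\lambda^2-w)^2+e_2(\lambda^2-w)+e_4,\qquad o(w)=e_1(\lambda^2-w)+e_3,
\end{equation}
we have $\cQ=\varepsilon^2-(\lambda^2-w)o^2$. The formulas for $S$ and $r_+$ become
\begin{equation}\label{hor4}
z=\lambda^2-\tilde a^2-\tilde r^2,\qquad z+j^2-\varepsilon(z)=\tilde r\,o(z).
\end{equation}
Take $Y=-(w+j^2)\varepsilon+\tfrac12\tilde a^2o^2$. The values $\varepsilon(0)=8\lambda^4(\Pi_c^2+\Pi_s^2)$ and $o(0)=8\lambda^3(\Pi_c^2-\Pi_s^2)$ give $Y(0)=P$. The coefficient $y_2=2\lambda^2+e_2-j^2+\tfrac12\tilde a^2e_1^2$ gives (c). Squaring the second equation in \eqref{hor4} gives (a). Finally, $o^2$ divides $\cQ\cJ-Y^2$. Its root is $\zeta=\lambda^2+e_3/e_1>z$, and $\varepsilon(\zeta)=-\prod_{I<J}(h_I+h_J)/e_1^2<0$, which gives (b).

The five-dimensional case is proved in Appendix \ref{appA}.

\subsection{Temperature, potentials and Gibbs energy}

Define
\begin{equation}\label{xG}
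x_i=\frac{Y(-k_i^2)}{k_iX(-k_i^2)},\qquad G=\frac{\cJ(z)-\cQ(z)}{2zX(z)} .
\end{equation}
The function $x_i$ is regular at $k_i=0$ because $k_i$ divides $P$. Equation \eqref{factor} gives
\begin{equation}\label{squares}
x_i^2=(k_i^2+z_1)(k_i^2+z_2),\qquad zG^2=(z-z_1)(z_2-z).
\end{equation}

Consider a variation of $(E,k,Y)$ that preserves (b), (c) and $Y(0)=P$. The rational function $\delta Y-Y\sum n_ik_i\delta k_i/(w+k_i^2)$ vanishes at $w=0$ and $w=\zeta$. It has simple poles at $-k_i^2$ and grows like $\nu X_0\,\delta E\,w^2$. Hence
\begin{equation}\label{master}
\delta Y-Y\sum\frac{n_ik_i\delta k_i}{w+k_i^2}=wX(w)R(w),\qquad R(w)=\sum\frac{n_ix_i\delta k_i}{w+k_i^2}-\nu\,\delta E .
\end{equation}
At $w=z$ we have $\cQ=-Y-zXG$ and $\cJ=-Y+zXG$. So the variation of $\cP$ at fixed argument is
\begin{equation}\label{dP}
\delta\cP(z)=2zX(z)\Big[\sum n_i\frac{x_i-\sigma_ik_iG}{z+k_i^2}\,\delta k_i-\nu\,\delta E\Big].
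\end{equation}
Preserving (a) means $\delta\cP+2s\cP'\delta s=0$. Comparison with \eqref{first} gives
\begin{equation}\label{potentials}
\Phi_i=\frac{x_i-\sigma_ik_iG}{z+k_i^2},\qquad \nu\tau=\frac{\cP'(z)}{sX(z)} .
\end{equation}

The \emph{scaling variation} $\delta k=k$, $\delta E=E$, $\delta Y=NY-2wY'$ also obeys \eqref{master}. For it, $\delta\cP(z)=\nu(\cQ-\cJ)-2z\cP'$. Then \eqref{dP} shows that $G$ is the Gibbs energy:
\begin{equation}\label{gibbs}
\nu G=\nu E-\nu\tau s-\sum n_i\Phi_ik_i .
\end{equation}

We now set
\begin{equation}
\kappa_i=\frac{k_i}s,\qquad\theta=\frac Gs,\qquad u_j=\frac{z_j}z\quad(j=1,2),\qquad \xi_i=\kappa_i(1-\Phi_i^2)-\sigma_i\theta\Phi_i ,
\end{equation}
and from here on write $x_i$ for $x_i/z$, so that $x_i=\Phi_i(1+\kappa_i^2)+\sigma_i\theta\kappa_i$. Equations \eqref{squares} and \eqref{potentials} show that all five pairs $(\kappa_i,\Phi_i)$ satisfy the same relation, up to the sign $\sigma_i$:
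\begin{gather}
\Phi_i^2(1+\kappa_i^2)+2\sigma_i\theta\kappa_i\Phi_i-\kappa_i^2=u_1u_2,\qquad\theta^2=(1-u_1)(u_2-1),\label{biq}\\
x_i^2=(\kappa_i^2+u_1)(\kappa_i^2+u_2),\qquad\xi_i^2=(\Phi_i^2-u_1)(u_2-\Phi_i^2).\label{xxi}
\end{gather}
In particular, \eqref{biq} determines $u_1$ and $u_2$ from ordinary thermodynamic data.

From now on $\tau>0$. Then $u_1<1\le u_2$. Indeed, if $G=0$, the derivative of \eqref{factor} at $z$ is $\cQ\cP'>0$, which forces $z=z_2>z_1$.

We call a state \emph{generic} if $u_1$, $\theta$ and all $\kappa_i,x_i,\xi_i$ are nonzero. Generic states are dense, because $z_1z_2$ and the other quantities are analytic and not identically zero. For $z_1z_2$, let exactly one charge vanish in \eqref{factor}. For the others, switch on one small $k_i$ at Schwarzschild-AdS with $s\ne1$.

\section{Hessian of the mass}\label{secHess}

Let the state be generic and put $\delta\ell=\delta s/s$. The Hessian is the quadratic form $\nu\,\delta^2E=\nu\,\delta\tau\,\delta s+\sum n_i\delta\Phi_i\delta k_i$. By \eqref{first} and \eqref{gibbs}, $\nu\,\delta\tau+\sum n_i\kappa_i\delta\Phi_i=-\nu(\delta\theta+\theta\,\delta\ell)$, so
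\begin{equation}\label{H0}
\cH\equiv\frac\nu s\,\delta^2E=\sum n_i\,\delta\Phi_i\,\delta\kappa_i-\nu\,\delta\ell\,(\delta\theta+\theta\,\delta\ell).
\end{equation}
We use the roots $u_1,u_2$ as auxiliary coordinates, as is done with branch points in modulation theory \cite{FFM}. Define
\begin{equation}
\gamma_{ij}=\frac{x_i}{\kappa_i^2+u_j}-\Phi_i,\qquad V_j=\sum_in_i\gamma_{ij}\,\delta\kappa_i+\nu\theta\,\delta\ell .
\end{equation}
Drop the index $i$, write $u,\gamma$ for one value of $j$, and write $u',\gamma'$ for the other. Equation \eqref{biq} is equivalent to $\Phi x=\kappa^2+uu'-\sigma\theta\kappa\Phi$. Together with \eqref{xxi}, this gives
\begin{equation}\label{ids}
x\gamma=u'(1-u)+\sigma\theta\kappa\Phi,\qquad x\gamma\gamma'=\sigma\theta\xi,\qquad(\kappa^2+u)\gamma^2=(u-1)(\Phi^2-u').
\end{equation}
Differentiating \eqref{biq} and using the first identity, we find
\begin{equation}\label{dPhi}
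\delta\Phi_i=\frac{\xi_i}{x_i}\delta\kappa_i+\sum_j\frac{\gamma_{ij}\,\delta u_j}{2(1-u_j)},\qquad\delta\theta=-\sum_j\frac{\theta\,\delta u_j}{2(1-u_j)} .
\end{equation}

It remains to find $\delta u_j$. Vary \eqref{factor} at $w=z_j$ and use \eqref{master}:
\begin{equation}\label{dz}
(z_j-z_j')\,X(z_j)\,\delta z_j=2Y(z_j)R(z_j),
\end{equation}
where $z_j'$ is the other root. Subtract $\delta\ell$ times the scaling variation, for which $\delta z_j=2z_j$. This replaces $\delta z_j$ by $z\,\delta u_j$ and $R(z_j)$ by $sV_j$. Hence
\begin{equation}\label{Bj}
\delta u_j=\frac{2(1-u_j)}{B_j}V_j,\qquad B_j=(1-u_j)(u_j-u_j')\frac{s^3X(z_j)}{Y(z_j)} .
\end{equation}
Inserting \eqref{dPhi} and \eqref{Bj} into \eqref{H0} gives
\begin{equation}\label{H}
\cH=D+\frac{V_1^2}{B_1}+\frac{V_2^2}{B_2},\qquad D=\sum_in_i\frac{\xi_i}{x_i}\,\delta\kappa_i^2-\nu\theta\,\delta\ell^2 .
\end{equation}
Since $X>0$ and $Y<0$ on the positive part of $[z_1,z_2]$, we have $B_2>0$ always, and $B_1>0$ when $u_1>0$.

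The two linear forms are orthogonal with respect to $D^{-1}$. Indeed, by \eqref{ids},
\begin{equation}
D^{-1}(V_1,V_2)=\sum n_i\frac{x_i\gamma_{i1}\gamma_{i2}}{\xi_i}-\nu\theta=\theta\sum n_i\sigma_i-\nu\theta=0 .
\end{equation}
Put $A_j=B_j+D^{-1}(V_j,V_j)$. Consider the form $D+\sum_j(2t_jV_j-B_jt_j^2)$ with two extra variables $t_j$. Completing the squares in the $t_j$ gives $\cH\oplus\mathrm{diag}(-B_j)$. Completing them in the other variables gives $D\oplus\mathrm{diag}(-A_j)$. By Sylvester's law of inertia, the numbers $n_-$ of negative eigenvalues and the determinants satisfy
\begin{equation}\label{inertia}
n_-(\cH)=n_-(D)+\sum_j\big([A_j>0]-[B_j>0]\big),\qquad\det\cH=\det D\,\frac{A_1A_2}{B_1B_2}.
\end{equation}
Here $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise.

To evaluate $A_j$, apply \eqref{dz} to the scaling variation and use \eqref{gibbs}:
\begin{equation}
u_jB_j=(1-u_j)\Big(\sum n_i\kappa_i\gamma_{ij}-\nu\tau-\nu\theta\Big).
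\end{equation}
The first two identities in \eqref{ids} imply $\gamma[\kappa(u-\Phi^2)-u\xi]=(u-1)\Phi\xi$. The third implies
\begin{equation}\label{g2}
\frac{\gamma^2x}\xi=\frac{(u-1)(\gamma+\Phi)\xi}{u-\Phi^2}.
\end{equation}
Together they give $(1-u)\kappa\gamma+u\gamma^2x/\xi=(u-1)\Phi\xi/(u-\Phi^2)$. Summing with the weights $n_i$, we obtain
\begin{equation}\label{K}
A_j=\frac{u_j-1}{u_j}\,\cK_j,\qquad\cK_j=\nu\tau+\sum_i\frac{n_i\Phi_i\xi_i}{u_j-\Phi_i^2}-\frac{\nu\theta}{u_j-1}.
\end{equation}

\section{Thermodynamic stability of Kerr-Newman-AdS black hole}\label{secKN}

Take $k=(q,q,q,q,j)$ in AdS$_4$. The solution of (a)--(c) is $Y=(w+q^2)^2(w+j^2)-2w(w-\zeta)^2$, with $2\zeta=E^2-j^2-2q^2$ and
\begin{equation}
sE^2=j^2(1+s)+A^2,\qquad A=s^2+s+q^2 .
\end{equation}
This is the fundamental relation used in \cite{Avramov}. It gives $\Phi_I=qA/(sE)$ and $G=[j^2+A(s-s^2-q^2)]/(2sE)$, and hence
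\begin{equation}
x_I=\frac{q(A^2+j^2)}{2s^3E},\qquad\frac{\xi_I}{x_I}=\frac{s^2+s-q^2}{E}.
\end{equation}

By permutation symmetry, the Hessian splits into the $3\times3$ block of \cite{Avramov} and a block for variations that redistribute the charge, with $\sum_I\delta k_I=0$. On the second block $V_1=V_2=0$, so \eqref{H} and continuity give
\begin{equation}
\delta^2E=\frac{s^2+s-q^2}{2sE}\sum_I\delta k_I^2 .
\end{equation}
Therefore \emph{KNAdS is stable in STU supergravity if and only if it is stable in Einstein--Maxwell theory and $q^2<s(1+s)$}.

For $j=0$ this is the instability found by Gubser and Mitra \cite{GM}. At fixed entropy, rotation does not move its threshold. The condition removes part of the region found in \cite{Avramov}, for example $j=0$, $s(1+s)<q^2<s(1+3s)$. The threshold meets $\tau=0$ at $|j|=2|q|s$, where $E=|j|+2|q|$. These are the supersymmetric black holes.

\section{Thermodynamic stability of general STU-AdS black holes}\label{secGeneral}

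In general we need the signs of $A_1$, $B_1$ and $\xi_i/x_i$ in \eqref{inertia}. We will see that their contributions largely cancel. The state is generic until the end of Section \ref{secGlobal}, and we rescale $E$, $w$, $X$ and $Y$ by powers of $s$ to make them dimensionless. The facts on elliptic functions that we use are in \cite{WW}.

\subsection{Representation of a state by arcs}

Let $v(t)=\wp(t)-(u_1+u_2)/3$ be the solution of
\begin{equation}
v'^2=4v(v+u_1)(v+u_2)
\end{equation}
with a pole at $t=0$, and put $\eta=-v'/2$. Denote its real and imaginary half-periods by $\omega$ and $\omega'$. On the real axis, $U(t)=-v(t+\omega')$ is even and $2\omega$-periodic. It decreases on $[0,\omega]$ from $u_2$ to $\max(0,u_1)$. By \eqref{xxi}, there are unique $\alpha_i\in(0,2\omega)$ with $v(\alpha_i)=\kappa_i^2$ and $\eta(\alpha_i)=\kappa_ix_i$.

\paragraph{The sum of the $\alpha_i$.}
By \eqref{factor} and \eqref{xG}, the elliptic function $f=Y(-v)-\eta X(-v)$ has zeros of order $n_i$ at $\alpha_i$. Its only pole is
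\begin{equation}\label{fpole}
f=(-t)^{-N}\big(1-\nu Et+\dots\big).
\end{equation}
Abel's theorem gives $\sum n_i\alpha_i=2\omega m$ for an integer $m$, and
\begin{equation}\label{ftheta}
f=\mathrm{const}\cdot\frac{\prod\vartheta(t-\alpha_i)^{n_i}}{\vartheta(t)^N},\qquad\vartheta(t)=\vartheta_1\Big(\frac{\pi t}{2\omega}\Big).
\end{equation}
Let $t$ run from $0$ to $\omega'$ along the positive imaginary axis. The argument of $\vartheta(t)$ is constant, and that of $\vartheta(t-\alpha)$ changes by $\pi\alpha/2\omega-\pi/2$. So $\arg f$ changes by $\pi m-N\pi/2$.

On the same path, $w=-v$ decreases from $\infty$ to $u_2$ and $f=Y(w)-i|\eta|X(w)$. Thus $f$ starts in the upper half-plane with argument $\nu\pi/2$. It crosses the real axis once, at $Y(\zeta)>0$, and ends at $Y(u_2)<0$. The change is $-\pi-\nu\pi/2=\pi-N\pi/2$. Hence $m=1$:
\begin{equation}\label{abel}
\sum n_i\alpha_i=2\omega .
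\end{equation}

\paragraph{The potentials.}
For either sign $\sigma$, regard $\kappa=\sqrt v$, $x=-\kappa'$ and $\Phi=(x-\sigma\theta\kappa)/(1+\kappa^2)$ as analytic functions of $t\in(0,2\omega)$, with $\kappa\to+\infty$ as $t\to0$. At $t=\alpha_i$ they give $(\kappa_i,x_i,\Phi_i)$ up to a common sign.

By \eqref{biq}, $\Phi'=-\xi$, so by \eqref{xxi} $\Phi^2$ obeys the same differential equation as $U$. As $t\to0$ we have $\Phi\to1$ and $\xi\to\sigma\theta$. Therefore $\Phi^2(t)=U(t+\sigma t_0)$, where $t_0\in(-\omega,\omega)$ has the sign of $\theta$ and $U(t_0)=1$. In particular,
\begin{equation}
\Phi_i^2=U(\beta_i),\qquad\Phi_i\xi_i=-\tfrac12U'(\beta_i),\qquad\beta_i=\sigma_it_0+\alpha_i .
\end{equation}

\paragraph{The temperature.}
Let $Z=\vartheta'/\vartheta$, so that $Z'=-v+\mathrm{const}$. Comparing \eqref{fpole} with \eqref{ftheta} gives $\nu E=\sum n_iZ(\alpha_i)$. Equation \eqref{biq} gives $(\kappa\Phi)'=-\kappa^2-\Phi^2$. If $\langle U\rangle$ denotes the mean of $U$, it follows that
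\begin{equation}
Z(t)=\kappa\Phi+\sigma\theta+\int_0^t\big(\Phi^2-\langle U\rangle\big)dt .
\end{equation}
Indeed, the difference of the two sides has constant derivative, is periodic, and vanishes at $t=0$.

Consider the arcs $I_i=[\sigma_it_0,\beta_i]$ on the circle $\mathbb R/2\omega\mathbb Z$, and put $\rho=\sum n_i\mathbf 1_{I_i}-1$. Summing the last identity and using \eqref{gibbs} and \eqref{abel}, we obtain
\begin{equation}\label{tau}
\oint\rho\,dt=0,\qquad\nu\tau=\sum n_i\int_{I_i}\big(U-\langle U\rangle\big)dt=\oint\rho\,U\,dt .
\end{equation}

\subsection{Consequences of positive temperature}

For $0<r<\omega$, let $\tilde\rho(r)=\rho(r)+\rho(-r)$. Every arc starts at $\pm|t_0|$ and runs in the positive direction. So, of the two points $\pm r$, it meets $-r$ first when $r<|t_0|$, and $r$ first when $r>|t_0|$. Let $c(r)$ be the total weight of the arcs that reach this first point. Then
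\begin{equation}
c(r)-2\le\tilde\rho(r)\le2c(r)-2 .
\end{equation}
The function $c$ is nondecreasing for $r<|t_0|$ and nonincreasing for $r>|t_0|$. Near $|t_0|$ it is at least $2$, since the charges and the spins each have total weight at least $2$. Hence there are $r_1<r_2$, with $r_1\le|t_0|\le r_2$, such that
\begin{equation}\label{pattern}
\tilde\rho\ge0\ \text{ on }(r_1,r_2),\qquad\tilde\rho\le0\ \text{ outside }[r_1,r_2].
\end{equation}

If $\tilde\rho\ge0$ on all of $(|t_0|,\omega)$, then $\nu\tau=\int_0^\omega\tilde\rho\,[U-U(r_1)]\,dr\le0$. This would happen if arcs of total weight at least $2$ reached $\omega$, or if one arc reached $2\omega-|t_0|$. Since $\tau>0$, we conclude that $r_2<\omega$ and
\begin{equation}\label{arcs}
\sum_{\beta_i\ge\omega}n_i\le1,\qquad-|t_0|<\beta_i<2\omega-|t_0| .
\end{equation}
Thus $\Phi_i^2\ge1$ exactly when $|\beta_i|\le|t_0|$, which requires $\sigma_i\theta<0$. In other words,
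\begin{equation}\label{dichotomy}
G<0\ \Rightarrow\ \text{all }|\Omega|<1,\qquad\qquad G>0\ \Rightarrow\ \text{all }|\Phi_I|<1 .
\end{equation}

We can now find the sign of $A_1$. The differential equation for $U$ gives
\begin{equation}\label{exact}
\frac d{dt}\,\frac{-U'/2}{u_1-U}=u_1-U-\frac{u_1(u_2-u_1)}{U-u_1}.
\end{equation}
The weighted sum of the increments of $-U'/[2(u_1-U)]$ along the arcs is $\cK_1-\nu\tau$. There are two cases.

\emph{Case 1: $u_1>0$ and no arc reaches $\omega$.} By \eqref{tau} and \eqref{exact},
\begin{equation}
\cK_1=\sum n_i\int_{I_i}\Big[u_1-\langle U\rangle-\frac{u_1(u_2-u_1)}{U-u_1}\Big]dt\le-2\omega u_1 .
\end{equation}
Hence $A_1\ge2\omega(1-u_1)>0$. Note also that $\nu\tau\le2\omega(u_2-u_1)$.

\emph{Case 2: $u_1<0$, or $u_1>0$ and one arc passes $\omega$.} Either $U-u_1$ has no zero, or $\rho$ vanishes near its zero. So we may integrate \eqref{exact} against $\rho$, and we find
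\begin{equation}
A_1=(1-u_1)(u_2-u_1)\oint\frac{\rho\,dt}{U-u_1}.
\end{equation}
The function $1/(U-u_1)$ is convex in $U$. It lies below its chord through $U(r_1)$ and $U(r_2)$ between these values, and above it outside. By \eqref{pattern}, replacing it by the chord does not decrease the integral. The chord has slope at most $-(u_2-u_1)^{-2}$, so by \eqref{tau} the integral is at most $-\nu\tau/(u_2-u_1)^2$. Hence $A_1<0$.

In both cases
\begin{equation}\label{bound}
|A_1|\ge\frac{(1-u_1)\,\nu\tau}{u_2-u_1}>0 .
\end{equation}

\subsection{Global thermodynamic stability}\label{secGlobal}

Write $\cK=\cK_2$. Define $d_i=\pm\sqrt{u_2-\Phi_i^2}$, with the minus sign exactly when $\Phi_i^2>1$ and $\Phi_i\xi_i<0$. Let $p$ be the number of negative $d_i$. By \eqref{arcs}, $p$ is the number of $\beta_i<0$.

Suppose $u_1>0$. Then $x$ and $\Phi$ stay positive along the circle, so $\xi_i/x_i<0$ exactly when $\beta_i<0$ or $\beta_i>\omega$. Let $e\in\{0,1\}$ be the number of $\beta_i>\omega$. There are $p+e$ negative ratios $\xi_i/x_i$, while $[B_1>0]=1$ and $[A_1>0]=1-e$.

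Suppose $u_1<0$. Then $x_i<0$ exactly when $\alpha_i>\omega$, and $\xi_i<0$ exactly when $\beta_i<0$. These conditions exclude each other. Let $e$ now be the number of $\alpha_i>\omega$. By \eqref{abel}, $e\le1$, and such an $\alpha_i$ has weight one. Again there are $p+e$ negative ratios. Counting the zeros of $f$ on $(0,\omega)$ shows that $Y(z_1)=f(\omega)$ has sign $(-1)^e$. So $[B_1>0]=e$, while $[A_1>0]=0$.

In both cases $e$ cancels in \eqref{inertia}, and
\begin{equation}\label{index}
n_-(\cH)=p+[G>0]+[\cK>0]-1 .
\end{equation}
Moreover, $\cH$ is singular exactly when $\cK=0$.

Two observations simplify this. The function $h(U)=\sqrt{U(U-u_1)/(u_2-U)}$ is increasing on the range of $U$, and for $p=0$ we have
\begin{equation}
\cK=\nu\tau+\sum_i\pm\,n_ih(\Phi_i^2)-\nu\,\mathrm{sgn}(\theta)\,h(1).
\end{equation}
The sum has at most one negative term. It comes from some $\beta_*=2\omega-\beta'$ with $|t_0|<\beta'<\omega$, and it has weight one.

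First, let $G<0$ and $p=0$. The negative term has $\Phi_*^2<1$, so it is outweighed by $\nu h(1)$. Thus $\cK>\nu\tau>0$.

Second, let $G>0$ and $p=0$, and suppose that a spin $k_a$ has $\Omega^2\ge1$. Then $0<\beta_a\le t_0$, and its term is at least $\nu h(1)$. If the negative term is present, the weighted sum of the $\beta_i$ with $i\ne a,*$ is $\beta'+\nu(t_0-\beta_a)<\beta'+\nu t_0$. These include at least $\nu+1$ charges, each with $\beta_i>t_0$. The smallest of them therefore has $\beta_i<\beta'$, and its term outweighs the negative one. So $\cK>0$, and the state is unstable.

This proves the following theorem at generic states. Appendix \ref{appB} extends part (ii) to all states.

\medskip\noindent\textbf{Theorem.} \emph{Consider a black hole of either family with $T>0$. Let $u_1<u_2$ be determined by \eqref{biq}, and let}
\begin{equation}
\cK=\nu\tau+\sum_i\frac{n_i\Phi_i\xi_i}{u_2-\Phi_i^2}-\frac{\nu\theta}{u_2-1},\qquad\xi_i=\kappa_i(1-\Phi_i^2)-\sigma_i\theta\Phi_i .
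\end{equation}
\emph{(i) At a generic state, the number of negative eigenvalues of the Hessian of the mass is \eqref{index}, and the Hessian is singular if and only if $\cK=0$.}

\noindent\emph{(ii) At every state, the Hessian is positive definite if and only if one of the following holds:}
\begin{itemize}
\item[(A)] $G\le0$, \emph{all} $d_i\ge0$, \emph{and at most one} $d_i$ \emph{vanishes;}
\item[(B)] $G<0$, \emph{one} $d_i$ \emph{is negative, the others are positive, and} $\cK<0$;
\item[(C)] $G>0$, \emph{all} $|\Omega|<1$, \emph{and} $\cK<0$.
\end{itemize}

The first two consequences stated in the Introduction follow. By density, \eqref{dichotomy} holds at all states with weak inequalities, and $G=0$ implies $\Phi_i^2<1$ by \eqref{biq}. So every stable state has $|\Omega|\le1$. Near a stable state, $(\tau,\Phi_i)$ are coordinates on an open set of stable states, so the inequality is strict. If $G\le0$ and all $|\Phi_I|\le1$, then all $d_i>0$ and (A) holds.

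\subsection{Local thermodynamic stability and Davies surfaces}

In the stable region, the heat capacity is positive whichever member of each pair $(k_i,\Phi_i)$ is held fixed. The reason is that it equals $\tau$ times a diagonal entry of the inverse of a principal submatrix of the Hessian.

For fixed potentials, the orthogonality of $V_1$ and $V_2$ lets us invert \eqref{H} in closed form. At a generic state,
\begin{equation}\label{C}
C_\Phi=\tau\frac{\partial s}{\partial\tau}\bigg|_{\Phi_i}=-\tau s\left[\frac1\theta+\sum_{j=1,2}\frac{\nu u_j}{(u_j-1)\cK_j}\right].
\end{equation}
By \eqref{bound}, the term $j=1$ stays finite. The pole at $\theta=0$ cancels against the term $j=2$. Among generic states, the Davies surface on which $C_\Phi$ diverges is therefore $\cK=0$. In the Schwarzschild-AdS$_4$ limit the term $j=1$ drops out, and \eqref{C} becomes $2s(1+3s)/(3s-1)$, in agreement with \cite{Avramov}.

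\section{Conclusion}

We have found the complete classical stability region of the rotating STU black holes in AdS$_4$ and AdS$_5$ with independent electric charges. Sylvester's criterion for the $6\times6$ Hessian reduces to the signs of $G$, of the $d_i$, and of one explicit function $\cK$. For $G<0$, an instability requires an electric potential above its supersymmetric value. For $G>0$, stability requires the Hawking--Reall bound and $\cK<0$.

The criterion concerns fluctuations of the entropy and the conserved quantities. It does not decide competition with other phases, such as thermal AdS or the dressed black holes of \cite{Choi}, and it is not a statement about dynamical stability. We have not treated dyonic solutions or a variable cosmological constant. These, and the AdS$_7$ solution of \cite{Bobev}, are natural next cases.

\appendix

\section{Fundamental relation of the AdS$_5$ black hole}\label{appA}

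The notation of this appendix is local to it. Wu's solution \cite{Wu} has parameters $h=2m>0$, $|a|<1$, $|b|<1$ and $\delta_1,\delta_2,\delta_3$. Put
\begin{gather*}
A=a^2,\quad B=b^2,\quad\chi_a=1-A,\quad\chi_b=1-B,\quad\chi=\chi_a\chi_b,\\
C=A+B+AB,\qquad D=(1-\chi)^2-4AB,\\
s_I=\sinh\delta_I,\quad c_I=\cosh\delta_I,\quad\mathsf a_I=\sqrt{1+As_I^2},\quad\mathsf b_I=\sqrt{1+Bs_I^2},\quad\Pi=\textstyle\prod s_Ic_I\mathsf a_I\mathsf b_I .
\end{gather*}
Let $e_n$ be the elementary symmetric polynomials of the $s_I^2$, and let $\lambda=h/\chi$. Equations (19)--(22) of \cite{Wu} state that $E=\lambda\hat E$ and $k_i=\lambda\hat k_i$, where
\begin{align}
\hat k_1&=s_1c_1\mathsf a_2\mathsf b_2\mathsf a_3\mathsf b_3-ab\,\mathsf a_1\mathsf b_1s_2c_2s_3c_3,\qquad
\hat k_4=\frac a{\chi_a}\prod c_I\mathsf a_I-b\chi_a\prod s_I\mathsf b_I,\\
\hat E&=(1+e_1+e_2+e_3)\Big(\frac1{\chi_a}+\frac1{\chi_b}-1\Big)+\frac{1-(1+\chi)e_2}2-\big[1+(A+B)\chi\big]e_3 .
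\end{align}
The remaining $\hat k_i$ follow by cyclic permutation and by $a\leftrightarrow b$. The horizon $x=r_+^2$ is a root of the radial function, Eq.~(11) of \cite{Wu}, which can be written as
\begin{gather}
\Delta=x^3+t_2x^2+(t_1t_3-4t_0t_4)x+t_1^2t_4+t_0t_3^2-4t_0t_2t_4,\\
(t_4,t_3,t_2,t_1,t_0)=(AB,\ C-h,\ 1+A+B+he_1,\ 1-he_2,\ he_3).\nonumber
\end{gather}
The entropy is given by $s^2=W/(\chi^2x)$. With $W_0=(x+A)(x+B)$,
\begin{align}
W={}&(W_0+he_1x)(W_0+hDe_3-2hABe_2)+2h^2ab\,\Pi x+h^3(x+AB)e_3\nonumber\\
&+h^2\big[x(x+ABe_1)e_2+A^2B^2(e_2^2-2e_1e_3-2xe_3^2)\big]\\
&-h^2e_3\big[(A+B)(1+C)x+\big((A^2+B^2)x+A^2B^2(2+x)\big)e_1+ABC(2+xe_2)\big].\nonumber
\end{align}

\subsection{The entropy in factorized form}

The polynomial $\Delta$ is the resolvent cubic of the quartic
\begin{equation}
\mathcal T(y)=\sum t_ny^n=y(1+y)(1+Ay)(1+By)-h\prod(y-s_I^2).
\end{equation}
Its roots correspond to the factorizations $\mathcal T=\fp\fq$ into quadratics $\fp=\sum p_ny^n$ and $\fq=\sum q_ny^n$, through $x=-(p_2q_0+p_0q_2)$. Put $\fp_0=\fp(0)$, $\fp_1=\fp(-1)$, $\fp_a=A^2\fp(-1/A)$, $\fp_b=B^2\fp(-1/B)$, and likewise for $\fq$. Then
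\begin{equation}\label{prods}
\fp_0\fq_0=h\prod s_I^2,\quad\fp_1\fq_1=h\prod c_I^2,\quad\fp_a\fq_a=hA\prod\mathsf a_I^2,\quad\fp_b\fq_b=hB\prod\mathsf b_I^2 .
\end{equation}
So $\Theta=\fp_0\fp_1\fq_a\fq_b/h^2$ and $\bar\Theta=\fq_0\fq_1\fp_a\fp_b/h^2$ satisfy $\Theta\bar\Theta=(ab\,\Pi)^2$.

The combinations $N_{\alpha\beta}=\fp_\alpha\fq_\beta+\fq_\alpha\fp_\beta$ are linear in $x$ and $h$:
\begin{align*}
N_{01}&=-(x+1)+h(e_2+2e_3),\qquad N_{0a}=-(x+A)+hA(e_2+2Ae_3),\\
N_{1a}&=-\chi_a^2(x+B)+h\big[1+A+2Ae_1+A(1+A)e_2+2A^2e_3\big],\\
N_{ab}&=-(A-B)^2(x+1)+h\big[A+B+2ABe_1+AB(A+B)e_2+2A^2B^2e_3\big].
\end{align*}
Therefore $V\equiv-h^2(\Theta+\bar\Theta)=\frac12(N_{01}N_{ab}-N_{0a}N_{1b}-N_{0b}N_{1a})$ equals $-\chi W_0+hV_1+h^2V_2$, where
\begin{align*}
V_1={}&x+AB+\big[(1-\chi)x+AB\big]e_1+\big[(1-\chi)x+AB(1+\chi)\big]e_2\\
&+\big[(1-\chi)^2x+(A+B-1)D+4A^2B^2\big]e_3,\\
V_2={}&-ABe_2(1+e_1+e_2+Ce_3)\\
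&+e_3\big[A+B-A^2-B^2-AB(A+B)+2AB(1-A-B)e_1-2A^2B^2e_3\big].
\end{align*}
Comparing the coefficients of each monomial in $h,e_1,e_2,e_3$ gives
\begin{equation}
W=x\,(V+2h^2ab\,\Pi)+(x+AB)\,\Delta .
\end{equation}
On $\Delta=0$ we therefore have
\begin{equation}\label{Z}
Z\equiv\frac{s^2}{\lambda^2}=\frac V{h^2}+2ab\,\Pi=-\frac{(\Theta-ab\,\Pi)^2}\Theta .
\end{equation}

\subsection{Verification of (a)--(c)}

Fix generic $a,b,\delta_I$, and regard $\Delta(x,h)=0$ as a plane cubic. Up to a constant, $\Delta$ is the determinant of the family of conics in $(y^2,y,1)$ that represent $\mathcal T$. The cubic is thus smooth unless $\mathcal T$ is a perfect square for some $h$, or the two terms of $\mathcal T$ share a root. Neither happens generically.

The function $\lambda$ has simple zeros at $h=0$, $x=-1,-A,-B$. It has simple poles at the three points at infinity, $x\sim-hs_I^2$. We evaluate $Z$ at these six points.
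\begin{itemize}
\item At $h=0$, $x=-A$, the factors are $\fp=y(1+Ay)$ and $\fq=(1+y)(1+By)$. Taking $\fp_0$ and $\fq_b$ from \eqref{prods} gives $\Theta=(b\chi_a\prod s_I\mathsf b_I)^2$, so $Z=-\hat k_4^2$. Similarly $Z=-\hat k_5^2$ at $x=-B$.
\item At $x\sim-hs_1^2$, the factors are $\fp\sim-h(y-s_1^2)$ and $\fq\sim(y-s_2^2)(y-s_3^2)$. Then $\Theta=(s_1c_1\mathsf a_2\mathsf b_2\mathsf a_3\mathsf b_3)^2$, so $Z=-\hat k_1^2$. The other two points are similar.
\item Near the point $O$ with $h=0$, $x=-1$, we have $x=-1-\lambda[1+e_1+(1-\chi)e_2+(1-\chi)^2e_3]+O(\lambda^2)$. Substitution into $V$ gives $-Z=\lambda^{-2}(1+2\hat E\lambda+\dots)$.
\end{itemize}
Thus $Z$ has degree two, with a double pole at $O$. Locally $\Theta$ is single-valued, since $\fp$ and $\fq$ are not proportional, so by \eqref{Z} the zero of $Z$ is double. The curve therefore has the form $\eta^2=-Z(Z-Z_1)(Z-Z_2)$. Let $t$ be its uniformizing parameter, with $-Z\sim t^{-2}$, $\eta\sim t^{-3}$ and $t\sim-\lambda$ at $O$.

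Let $\hat\cQ,\hat\cJ$ be built from the $\hat k_i$. The function $f=-\lambda\hat\cQ(Z)$ has its only pole at $O$, where $f=-t^{-5}(1-\hat Et+\dots)$. Hence $f=\hat Y(Z)-\eta(\hat\zeta-Z)$, with $\hat Y=\hat EZ^2+\dots$ quadratic. Its five zeros lie over $Z=-\hat k_i^2$. If $f^*$ is obtained by $\eta\to-\eta$, then
\begin{equation}
ff^*=\hat Y^2-\eta^2(\hat\zeta-Z)^2=\hat\cQ\hat\cJ,\qquad2\hat Y=f+f^*=-\lambda\hat\cQ-\hat\cJ/\lambda .
\end{equation}
With $Y(w)=\lambda^5\hat Y(w/\lambda^2)$, these are \eqref{factor}, (a) and (c). They also give $Y(0)=\pm P$, with a sign that is constant by analyticity. We orient $J_2$ so that the sign is $+$; the theorem does not depend on this choice.

It remains to locate the double root. At Schwarzschild-AdS, $Y=3mw^2-4m^3w$, and $(\cQ\cJ-Y^2)/w=w(w-m^2)(w-4m^2)^2$. Its only double root is $4m^2>z$, where $Y>0$. So (b) holds for nearby generic parameters, and Wu's mass equals $E(s,k)$ on an open set. Both are analytic in the parameters, so they agree on the whole connected nonextremal family.

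\section{Special sections of the state space}\label{appB}

We prove part (ii) of the theorem at states that are not generic. Let $\mathcal S$ be the set of states with $\tau>0$ that satisfy (A), (B) or (C).

\subsection{Reduction to the determinant}

By density, $\sigma_i\theta>0$ implies $\Phi_i^2\le1$. Also, $\Phi_i^2=1$ implies $\theta\ne0$ and $\Phi_i\xi_i=-\sigma_i\theta$. Hence the $d_i$ are continuous. Near $d_i=0$, the $i$th term of $\cK$ is $n_i|\Phi_i|\sqrt{\Phi_i^2-u_1}/d_i$. As $\theta\to0$, we have $\theta\cK\to-\nu(1-u_1)$.

It follows that $\mathcal S$ is open and that $\cD=\theta\cK\prod d_i$ is continuous. Moreover $\cD\ne0$ on $\mathcal S$; for $G<0$ with all $d_i>0$ this uses $\cK\ge\nu\tau$. By density, $\cH$ is positive semidefinite on $\mathcal S$. It suffices to prove
\begin{equation}\label{claim}
\det\cH\ne0\ \text{ on }\mathcal S,\qquad\det\cH=0\ \text{ where }\cD=0 .
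\end{equation}
The first statement gives $\cH>0$ on $\mathcal S$.

Conversely, let $\cH>0$ at some state. The nearby generic states lie in $\mathcal S$, so the inequalities of the theorem hold weakly in the limit. The second statement excludes $\cK=0$ and two vanishing $d_i$. One vanishing and one negative $d_i$ would give nearby generic states with $p=2$, or with $p=1$ and $\cK>0$. Finally, $|\Omega|<1$ is strict because the potentials are local coordinates. So the state lies in $\mathcal S$.

\subsection{States with nonzero spin in AdS$_4$ and at most one vanishing $k_i$}

Here the vanishing $k_i$ have total weight at most one. At generic states, \eqref{inertia} shows that $|\det\cH|$ is $|\cD|\,\Gamma$ times a positive continuous function, where
\begin{equation}
\Gamma=\frac{|A_1|\prod\sqrt{\Phi_i^2-u_1}}{|B_1|\prod\sqrt{\kappa_i^2+u_1}} .
\end{equation}
We show that $\Gamma$ stays bounded and bounded away from zero near the given state, which proves \eqref{claim} there.

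Since $Y(z_1)^2=\prod(z_1+k_i^2)^{n_i}$, the denominator is positive and continuous, apart from a factor $(\kappa_5^2+u_1)^{-1/2}$ in AdS$_4$. That factor is finite. Otherwise $z_1=-k_5^2\ne0$ would be a double root of the left side of \eqref{factor} and a simple root of the right side.

If $u_1\ne0$, the numerator is bounded by \eqref{K}. It is bounded below by \eqref{bound}, unless $\Phi_i^2=u_1$ for some $i$, that is, $\beta_i=\omega$. The relations \eqref{abel} and \eqref{tau} extend by continuity to all states with $u_1\ne0$, and so does the proof of \eqref{arcs}. Hence this happens for only one $i$, and the corresponding pole of $\cK_1$ gives the numerator a nonzero limit.

If $u_1=0$, no $k_i$ vanishes. Otherwise $P=0$, and \eqref{factor} would make $\cQ\cJ$ divisible by $w^2$. By \eqref{biq} no $\Phi_i$ vanishes either. The numerator is then bounded by \eqref{g2} and bounded below by \eqref{bound}.

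\subsection{The remaining sections}

Now choose vanishing $k_i$ of total weight two: either the spin in AdS$_4$, or two of weight one. The mass is even under their simultaneous reversal. So $\cH$ splits into a block along the section where they vanish and a transverse block.

On the section $u_1\equiv0$, and the first block is $D+V_2^2/B_2$ in the remaining variables. Here
\begin{equation}
\Big|\frac{\xi_i}{x_i}\Big|=\frac{|d_i|\,|x_i/\kappa_i-\sigma_i\theta|}{(1+\kappa_i^2)\sqrt{\kappa_i^2+u_2}},\qquad\Big(\frac{x_i}{\kappa_i}\Big)^2=\kappa_i^2+u_2>\theta^2 .
\end{equation}
By the computation of Section \ref{secHess}, the modulus of its determinant is $|\cD|$ times a positive continuous function. It remains to show that the transverse block is nonsingular on $\mathcal S$.

Let $P'$ be the product $P$ with the chosen factors omitted. Put $\lambda_0=-y_1/X(0)$ and $\lambda_1=P'/X(0)$. The coefficient of $w^2$ in \eqref{factor} gives $\lambda_0^2-\lambda_1^2=z_2=z+G^2$. Expanding \eqref{xG} and \eqref{potentials} to first order, the transverse block is proportional to
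\begin{equation}
\begin{pmatrix}\lambda_0-\sigma G&\lambda_1\\ \lambda_1&\lambda_0-\sigma'G\end{pmatrix},
\end{equation}
where $\sigma,\sigma'$ are the two signs. For the spin in AdS$_4$ it is proportional to $\lambda_0+\lambda_1+G$.

If $\sigma\ne\sigma'$, the determinant is $z\ne0$. Otherwise each eigenvalue has the form $\lambda_0\pm\lambda_1-\sigma G$, and it can vanish only if $G\ne0$. Suppose it does. Scale $(E,k,Y)$ by a factor $\lambda$ near $1$, and adjust $s$ to preserve (a), which is possible since $\tau>0$. Then $(\lambda_0\pm\lambda_1)/\lambda$ and $z_2/\lambda^2$ are constant, while \eqref{first} and \eqref{gibbs} give $d\ln s/d\ln\lambda=1+\theta/\tau\ne1$. So $G^2/\lambda^2=(z_2-z)/\lambda^2$ has nonzero derivative, and the eigenvalue changes sign. This is impossible in the open set $\mathcal S$, where $\cH\ge0$. The proof of \eqref{claim} is complete.

\begin{thebibliography}{99}
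\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun.\ Math.\ Phys.\ \textbf{87} (1983) 577.
\bibitem{Avramov} V.~Avramov, H.~Dimov, M.~Radomirov, R.~C.~Rashkov and T.~Vetsov, \emph{On thermodynamic stability of black holes. Part II: AdS family of solutions}, arXiv:2402.07272.
\bibitem{CCK} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, \emph{Thermodynamics of Kerr-Newman-AdS black holes and conformal field theories}, hep-th/9908022.
\bibitem{Dolan} B.~P.~Dolan, \emph{Thermodynamic stability of asymptotically anti-de Sitter rotating black holes in higher dimensions}, arXiv:1403.1507.
\bibitem{CG} M.~Cveti\v c and S.~S.~Gubser, \emph{Phases of R-charged black holes, spinning branes and strongly coupled gauge theories}, hep-th/9902195.
\bibitem{GM} S.~S.~Gubser and I.~Mitra, \emph{Instability of charged black holes in anti-de Sitter space}, hep-th/0009126.
\bibitem{Buchel} A.~Buchel, \emph{Instability in $\mathcal N=4$ supersymmetric Yang-Mills theory on $S^3$ at finite density}, arXiv:2603.27821.
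\bibitem{Simovic} F.~Simovic, K.~Scavennec, D.~Kubiz\v n\'ak and R.~B.~Mann, \emph{Phase structure and thermodynamic geometry of STU black holes}, arXiv:2611.20328.
\bibitem{Murata} K.~Murata, T.~Nishioka, N.~Tanahashi and H.~Yumisaki, \emph{Phase transitions of charged Kerr-AdS black holes from large-$N$ gauge theories}, arXiv:0806.2314.
\bibitem{Berkooz} M.~Berkooz, A.~Frishman and A.~Zait, \emph{Stability of rapidly-rotating charged black holes in $AdS_5\times S^5$}, arXiv:1301.6524.
\bibitem{Grunau} S.~Grunau and H.~Neumann, \emph{Thermodynamics of a rotating black hole in minimal five-dimensional gauged supergravity}, arXiv:1502.06755.
\bibitem{Ezroura} N.~Ezroura, F.~Larsen, Z.~Liu and Y.~Zeng, \emph{The phase diagram of BPS black holes in AdS$_5$}, arXiv:2108.11542.
\bibitem{Wu} S.-Q.~Wu, \emph{General nonextremal rotating charged AdS black holes in five-dimensional $U(1)^3$ gauged supergravity: a simple construction method}, arXiv:1108.4159.
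\bibitem{MaLu} L.~Ma and H.~L\"u, \emph{Four-charge rotating AdS black holes in gauged STU supergravity}, arXiv:2611.13074.
\bibitem{WuWu} D.~Wu and S.-Q.~Wu, \emph{General non-extremal rotating charged AdS black hole solutions with four independent charge parameters in $D=4$, STU gauged supergravity}, arXiv:2611.13151.
\bibitem{HR} S.~W.~Hawking and H.~S.~Reall, \emph{Charged and rotating AdS black holes and their CFT duals}, hep-th/9908109.
\bibitem{CGP} M.~Cveti\v c, G.~W.~Gibbons and C.~N.~Pope, \emph{Universal area product formulae for rotating and charged black holes in four and higher dimensions}, arXiv:1011.0008.
\bibitem{FFM} H.~Flaschka, M.~G.~Forest and D.~W.~McLaughlin, Comm.\ Pure Appl.\ Math.\ \textbf{33} (1980) 739.
\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, Cambridge University Press, Chapters XX--XXI.
\bibitem{Choi} S.~Choi et al., \emph{Dual dressed black holes as the end point of the charged superradiant instability in $\mathcal N=4$ Yang Mills}, arXiv:2409.18178.
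\bibitem{Bobev} N.~Bobev, M.~David, J.~Hong and R.~Mouland, \emph{AdS$_7$ black holes from rotating M5-branes}, arXiv:2307.06364.
\end{thebibliography}
\end{document}
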